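\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Non-transitive normal holonomy by polarization]
{Non-transitive normal holonomy of complex submanifolds: a proof by polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Scala and Vittone proved that the full irreducible complex submanifolds of $\C^n$ with non-transitive normal holonomy are open parts of cones over Mok's characteristic varieties. We give a short proof of this theorem and of its converse which does not use the structure theorem of Console, Di Scala and Olmos. The Jordan triple products of the normal spaces extend, by polarization, to a single triple product on $\C^n$, and this product defines the required bounded symmetric domain.

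We also deduce the projective version, in which cones with a linear vertex have to be allowed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complex submanifold of $\C^n$ or $\CP^n$. Parallel transport of normal vectors around contractible loops defines a group of unitary maps of a normal space, the \textsl{restricted normal holonomy group} $Hol^*(M,\nabla^\perp)$. We call it \textsl{transitive} if it is transitive on the unit normal vectors.

Olmos \cite{Ol} discovered that in a real space form the non-trivial part of the normal holonomy is the isotropy representation of a symmetric space. For complex submanifolds the symmetric space is Hermitian, see \cite{D00,AD}. Console and Di Scala \cite{CD} computed the group for the parallel submanifolds of $\CP^n$, and together with Olmos \cite{CDO} they classified the complete submanifolds for which it is non-transitive. The local classification is due to Di Scala and Vittone \cite[Theorem 1]{DV}. In its statement $\mathcal{C}S^j(D)$ is the cone over Mok's $j^{th}$ characteristic variety $S^j(D)$, and the subscript $sm$ denotes the smooth part.

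\begin{thm}\label{A}
Let $M\subset\C^n$ be a full irreducible complex submanifold, complete or not, such that $Hol^*(M,\nabla^\perp)$ is non-transitive. Then, for a suitable choice of origin, there are an irreducible circled bounded symmetric domain $D\subset\C^n$ and an integer $1\le j<\rank(D)-1$ such that $M$ is open in $\mathcal{C}S^j(D)_{sm}$.

Conversely, for all such $D$ and $j$, the restricted normal holonomy group of an open subset of $\mathcal{C}S^j(D)_{sm}$ is irreducible and non-transitive. It is the isotropy group of an irreducible bounded symmetric domain of rank $\rank(D)-j$.
\end{thm}

It is understood throughout that the isotropy group of $D$ is unitary for the ambient metric. Passing to cones gives the projective version.

\begin{thm}\label{B}
A full complex submanifold $M\subset\CP^n$ has irreducible and non-transitive restricted normal holonomy if and only if the cone over $M$ is open in
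\[
\mathcal{C}S^j(D)_{sm}\times Z ,
\]
where $\C^{n+1}=V\oplus Z$ is an orthogonal splitting, $D\subset V$ is an irreducible circled bounded symmetric domain and $1\le j<\rank(D)-1$.

Here $\mathbb{P}(Z)$ is the intersection of the projective tangent spaces of $M$. When it is empty, $M$ is open in $S^j(D)_{sm}$.
\end{thm}

The factor $Z$ is absent from \cite[Theorem 2]{DV}, but it cannot be omitted (see Remark \ref{vertex}).

\medskip

The main difficulty in Theorem \ref{A} is to produce $D$. In \cite{DV} the domain is supplied by \cite[Theorem 4]{CDO}, whose proof uses full holonomy tubes, their focal manifolds in Lorentz space, a canonical foliation and the theory of isoparametric submanifolds. The same method underlies the recent work \cite{CO} on complex hyperbolic space, and we know of no other proof. The converse is proved in \cite{DV} by an induction on iterated holonomy tubes.

Here we construct the Jordan triple product of $D$ directly. The normal spaces carry a parallel triple product, and by polarization it is the restriction of a constant product on $\C^n$. Non-transitivity implies that two suitably general normal vectors of rank one, taken at different points, are also normal at a common point. This allows us to compute the constant product inside a single normal space. The Jordan identity, the position of the origin and the equations of $M$ then follow in a few lines each. Apart from basic facts on connections, we quote only the standard algebra of Jordan triple systems listed in Section \ref{jts}.

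Several ingredients are known, and we reprove them in the form needed. Lemma \ref{ext} is a version of the rigidity theorem of Calabi \cite{Ca} and Cowen--Douglas \cite{CoDo}. Lemma \ref{irr} is due to Di Scala \cite{D00}. Lemma \ref{normal} is the complex form of Olmos' argument \cite{Ol}, including Simons' averaging \cite{Si}, and we use it for the converse in the spirit of \cite{HO}. That non-transitivity forces shape operators to have large kernels is also the starting point of \cite{CDO}, and the use of Jordan triple systems for this problem comes from \cite{DV}. What we believe to be new is the extension of the normal product to $\C^n$ and its analysis in Section \ref{main}.

\section{Preliminaries}

\subsection{Complex submanifolds and normal holonomy}

Let $V$ be a finite dimensional Hermitian space, with $\la\ ,\ \ra$ linear in the first variable. Let $M\subset V$ be a connected complex submanifold of positive codimension. It is \textsl{full} if it lies in no proper affine subspace. It is \textsl{irreducible} if no open part of it is a product $M'\times M''\subset W\oplus W^\perp$ of complex submanifolds of positive dimension. Irreducibility of a group is meant over $\C$. The holonomy groups in the theorems will be seen to contain the scalars $U(1)$, so they are also irreducible over $\mathbb{R}$.

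We write $\nu_x$ for the normal space at $x$, $H\subset U(\nu_x)$ for the restricted normal holonomy group and $\mathfrak h$ for its Lie algebra. By analyticity, open parts of a full submanifold are full, and $H$ does not change when $M$ is replaced by a connected neighbourhood of $x$ \cite[Ch.~II, Theorem 10.8]{KN}.

The second fundamental form $\alpha$ is complex bilinear. Put $\alpha_X=\alpha(X,\cdot):T_xM\to\nu_x$. The shape operator $A_\xi X=\alpha_X^*\xi$ is real symmetric and antilinear in $X$, so its kernel and image are orthogonal complex subspaces. A parallel normal field $\xi$ along a curve $x(t)$ satisfies $\dot\xi=-A_\xi\dot x$. The Ricci equation reads
\begin{equation}\label{ricci}
R^\perp(X,Y)=\alpha_X\alpha_Y^*-\alpha_Y\alpha_X^* .
\end{equation}
Using it for $X$ and for $iX$, we see that $\alpha_X\alpha_Y^*\in\mathfrak h+i\mathfrak h$.

\subsection{Extension of parallel endomorphisms}

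By \textsl{polarization} we mean the following principle. If $Y$ is a connected complex manifold, a function on $Y\times Y$ which is holomorphic in one variable, antiholomorphic in the other and zero on the diagonal is identically zero.

Let $U\subset M$ be a small coordinate ball. The conjugate gradients of local equations of $M$ form a frame of $\nu U$ consisting of antiholomorphic maps $U\to V$. Hence the next lemma applies to $\nu U\subset U\times V$ and to $S^2\nu U\subset U\times S^2V$, with their normal connections.

\begin{lemma}\label{ext}
Let $W$ be a Hermitian space and $E\subset U\times W$ a subbundle with a frame of antiholomorphic maps $u_k:U\to W$. Give $E$ the connection induced by orthogonal projection. Then every parallel self-adjoint endomorphism $F$ of $E$ is the restriction of a constant self-adjoint endomorphism of $W$.
\end{lemma}

\begin{proof}
For a section $u=\sum f_ku_k$, the form $\partial u=\sum(\partial f_k)u_k$ has values in $E$, so $\partial u=\nabla^{1,0}u$. Thus $\partial(Fu_k)=F\partial u_k=0$, and $Fu_k$ is antiholomorphic. The identity
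\[
\la (Fu_k)(x),u_l(y)\ra=\la u_k(x),(Fu_l)(y)\ra
\]
holds for $x=y$, hence for all $x,y$ by polarization. Consequently, if $v_s\in E_{x_s}$ and $\sum v_s=0$, then $\sum F_{x_s}v_s$ is orthogonal to all the fibres, and so it vanishes. The maps $F_x$ therefore define a self-adjoint operator on the span of the fibres. Extend it by zero on the orthogonal complement.
\end{proof}

\begin{lemma}\label{irr}
If $M$ is full and irreducible, then the spaces $\nu_x$, $x\in U$, span $V$, and $H$ is irreducible.
\end{lemma}

\begin{proof}
We claim that a self-adjoint operator on $V$ preserving all these $\nu_x$ is scalar. Otherwise it has an eigenspace $W\ne0,V$, and
\[
T_xM=(T_xM\cap W)\oplus(T_xM\cap W^\perp),\qquad x\in U.
\]
By semicontinuity both summands have constant dimension. So the projections of $U$ to $W$ and $W^\perp$ have constant ranks with sum $\dim M$, and $U$ is locally the product of their images. This contradicts fullness if one image is a point, and irreducibility otherwise.

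Now apply the claim to the projection onto the span of the $\nu_x$, and to the extension, given by Lemma \ref{ext}, of the projection onto a parallel complex subbundle of $\nu U$.
\end{proof}

\subsection{Jordan triple systems and bounded symmetric domains}\label{jts}

A \textsl{triple product} on a Hermitian space $V$ is an operation $\{a\,b\,c\}=L(a,b)c$ of the form
\[
\la\{a\,b\,c\},d\ra=\la\Omega(a\cdot c),b\cdot d\ra ,
\]
where $\Omega$ is a self-adjoint operator on $S^2V$ and the dot is the symmetric product. Equivalently, it is linear in $a,c$ and antilinear in $b$, and
\begin{equation}\label{sym}
\{a\,b\,c\}=\{c\,b\,a\},\quad L(a,b)^*=L(b,a),\quad
\la\{a\,b\,c\},d\ra=\la\{a\,d\,c\},b\ra .
\end{equation}
In particular, for $x\in V$,
\begin{equation}\label{V0}
V_0(x):=\{v: L(x,v)=0\}=\{v: L(v,x)=0\}=\{x\,V\,V\}^\perp .
\end{equation}

The product makes $V$ a \textsl{positive Hermitian Jordan triple system} (PHJTS) if $\tr L(a,a)>0$ for $a\neq0$ and every $iL(a,a)$ is a derivation. The second condition is equivalent to the Jordan identity. Let $K(V)$ be the identity component of the automorphism group. We use the following standard facts \cite{Lo,Ro}. See also \cite[p.~253]{Ka} for (J2), and \cite{Mc} for the simplicity in (J4).

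\begin{enumerate}
\item[(J1)] A PHJTS is the orthogonal sum of its simple ideals. The group $K(V)$ is compact and is generated by the maps $\exp iL(a,a)$. Simple PHJTS correspond to irreducible circled bounded symmetric domains $D\subset V$ of the same rank. For these, $K(V)$ is the connected isotropy group of $D$, it contains $U(1)$, and it is irreducible.
\end{enumerate}
In the remaining statements $V$ is simple of rank $r$.
\begin{enumerate}
\item[(J2)] The $L(a,b)$ span the Lie algebra of the complexification $\Gamma$ of $K(V)$. The orbits of $\Gamma$ are the sets $R_j$ of elements of rank $j$, $0\le j\le r$. Thus $T_xR_j=\{x\,V\,V\}$.
\item[(J3)] $K(V)$ is transitive on the unit vectors of $R_1$. After multiplying the product by a positive constant, $\{\xi\,b\,\xi\}=2\la\xi,b\ra\xi$ for $\xi\in R_1$, $b\in V$. The group $K(V)$ is transitive on the whole unit sphere exactly when $r=1$. If $r\ge2$, there are $e_1,e_2\in R_1$ with $L(e_1,e_2)=0$.
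\item[(J4)] For $x\in R_j$, the Peirce space $V_0(x)$ is zero if $j=r$. Otherwise it is closed under the product and is a simple PHJTS of rank $r-j$.
\end{enumerate}

\subsection{Mok's characteristic varieties}

Let $V$ be a simple PHJTS of rank $r$ with domain $D$. The characteristic variety $S^j(D)$ of \cite{Mo} is the projectivization of
\[
\mathcal{C}S^j(D)=R_1\cup\dots\cup R_j=\overline{R_j}\setminus\{0\}.
\]
It is an irreducible projective variety. We shall recognize it by the following criterion.

\begin{lemma}\label{rec}
Let $M\subset V$ be a connected complex submanifold of positive codimension with $\nu_x\subset V_0(x)$ for all $x\in M$. Then $\nu_x=V_0(x)$, and $M$ is open in some $R_j$.
\end{lemma}

\begin{proof}
By \eqref{V0}, the hypothesis says that the vector fields $x\mapsto L(a,b)x$ are tangent to $M$, that is, $M$ is locally $\Gamma$-invariant. Fix $x\in M$. For $a\in V_0(x)$ we have
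\begin{equation}\label{fix}
L(a,a)x=L(x,a)a=0 .
\end{equation}
So the unitary maps $\exp itL(a,a)$ fix $x$ and preserve $\nu_x$. On $V_0(x)$ they generate $K(V_0(x))$, which is irreducible by (J4) and (J1). Hence $\nu_x=V_0(x)$. Then $M$ and $\Gamma x$ have the same dimension, so they coincide near $x$. The rank is therefore locally constant on $M$, hence constant.
\end{proof}

For $1\le j<r$ the lemma applies to $\mathcal{C}S^j(D)_{sm}$, which is connected and $\Gamma$-invariant. It shows that $\mathcal{C}S^j(D)_{sm}=R_j$.

\subsection{The triple product of a normal space}

We return to an arbitrary complex submanifold $M$ of a Hermitian space. The next lemma serves for both halves of Theorem \ref{A}.

\begin{lemma}\label{normal}
Suppose $\alpha\ne0$ at $x$. Let $G\subset U(\nu_x)$ be a compact connected irreducible group which contains and normalizes $H$. Then $\nu_x$ has a structure of simple PHJTS such that $K(\nu_x)=G=H$ and
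\[
L(\xi,\eta)=0\ \Longrightarrow\ A_\xi A_\eta=0 .
\]
\end{lemma}

\begin{proof}
In a unitary basis $(X_k)$ of $T_xM$ write $A_\xi X=S_\xi\overline X$. The matrix $S_\xi$ is symmetric and depends linearly on $\xi$. Define
\[
\la\{a\,b\,c\},d\ra=\int_G\tr\big(S_{ga}\overline{S_{gb}}\,S_{gc}\overline{S_{gd}}\big)\,dg .
\]
A trace is unchanged by transposition and by cyclic permutation, so \eqref{sym} holds and this is a $G$-invariant triple product. Since $(S_c\overline{S_d})_{kl}=\la\alpha_{X_l}\alpha_{X_k}^*c,d\ra$, the operator $L(a,b)$ lies in the span of the operators $g^{-1}\alpha_{X_l}\alpha_{X_k}^*g$, hence in $\mathfrak h+i\mathfrak h$. Being skew-Hermitian, $iL(a,a)$ lies in $\mathfrak h$. It is therefore a derivation. Moreover
\begin{equation}\label{pos}
\la L(a,a)c,c\ra=\int_G\big\|S_{ga}\overline{S_{gc}}\big\|^2dg\ \ge0 .
\end{equation}
This is positive for $c=a\ne0$, because $Ga$ spans $\nu_x$ and $\alpha\neq 0$. So $\nu_x$ is a PHJTS. It is simple, since the connected irreducible group $G$ preserves each simple ideal. By (J1),
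\[
G\subset K(\nu_x)\subset H\subset G .
\]
Finally, if $L(\xi,\eta)=0$, then $L(\xi,\xi)\eta=L(\eta,\xi)\xi=0$. By \eqref{pos} the matrix $S_\xi\overline{S_\eta}$ of $A_\xi A_\eta$ vanishes.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{A}}\label{main}

Let $M\subset V=\C^n$ be full and irreducible with non-transitive normal holonomy. Choose a small coordinate ball $U\subset M$ centred at a point where $\alpha\ne0$.

\medskip
\noindent\textsl{Step 1. A triple product on $V$.}
By Lemma \ref{irr}, Lemma \ref{normal} applies at the centre of $U$ with $G$ the closure of $H$. The resulting simple PHJTS has rank at least $2$, since $H$ is non-transitive. Normalize its product as in (J3). Being $H$-invariant, it extends to a parallel family of products $\{\ \}_x$ on the spaces $\nu_x$, $x\in U$.

This family is a parallel self-adjoint endomorphism of $S^2\nu U$, and Lemma \ref{ext} extends it to $S^2V$. We obtain a triple product on $V$ such that
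\begin{equation}\label{restr}
\{\xi\,b\,\eta\}=\{\xi\ P_xb\ \eta\}_x\qquad(\xi,\eta\in\nu_x,\ b\in V),
\end{equation}
where $P_x$ is the orthogonal projection onto $\nu_x$. From now on $L$ refers to this product, and $L_x$ to that of $\nu_x$.

\medskip
\noindent\textsl{Step 2. Two vectors of rank one in a common normal space.}
Let $C_x\subset\nu_x$ be the set of elements of rank one, and put
\[
B=\{(x,\xi):x\in U,\ \xi\in C_x\},\qquad p:B\to V,\quad p(x,\xi)=\xi .
\]
Radial parallel transport identifies $B$ with $U\times C$, where $C$ is the fibre at the centre. So $B$ is a connected real analytic manifold. Each $C_x$ spans $\nu_x$. By Lemma \ref{irr} and analyticity, the image under $p$ of any non-empty open subset of $B$ spans $V$.

Since $B$ is invariant under parallel transport, its tangent vectors at $(x,\xi)$ are
\begin{equation}\label{TB}
(X,\,-A_\xi X+\zeta),\qquad X\in T_xM,\ \zeta\in T_\xi C_x .
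\end{equation}
The set where $dp$ has maximal rank is open and dense. It contains two points $(x_0,\xi_1)$, $(x_0,\xi_2)$ with $L_{x_0}(\xi_1,\xi_2)=0$. Indeed, take $e_1,e_2\in C$ as in (J3). The two maps
\[
U\times H\times\mathbb{R}_{>0}\to U\times C,\qquad (x,h,t)\mapsto(x,t\,he_k),
\]
are submersions, so the two preimages of an open dense set intersect.

By the rank theorem, $p$ maps a neighbourhood $B_k$ of $(x_0,\xi_k)$ submersively, with connected fibres, onto a submanifold $Y_k\subset V$, $k=1,2$. By \eqref{TB},
\begin{equation}\label{TY}
T_\xi Y_k=\im A_\xi\oplus T_\xi C_x\qquad\text{for }(x,\xi)\in B_k .
\end{equation}
In particular $Y_k$ is a complex submanifold.

Consider the triples $(x,\xi,\eta)$ with $(x,\xi)\in B_1$ and $(x,\eta)\in B_2$, and map them to $(\xi,\eta)\in Y_1\times Y_2$. The differential at $(x_0,\xi_1,\xi_2)$ is
\[
(X,\zeta_1,\zeta_2)\longmapsto(-A_{\xi_1}X+\zeta_1,\ -A_{\xi_2}X+\zeta_2).
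\]
It is onto, because each $A_{\xi_k}$ is invertible on its own image and, by Lemma \ref{normal}, vanishes on the image of the other. So the image of the map contains a neighbourhood of $(\xi_1,\xi_2)$. Replace $Y_k$ by a small connected neighbourhood of $\xi_k$, and $B_k$ by the part lying over it. Then:
\begin{equation}\tag{$*$}\label{two}
\begin{gathered}
\text{for all $\xi\in Y_1$ and $\eta\in Y_2$ there is $x\in U$}\\
\text{with $(x,\xi)\in B_1$ and $(x,\eta)\in B_2$.}
\end{gathered}
\end{equation}

\medskip
\noindent\textsl{Step 3. $V$ is a simple PHJTS.}
For $\xi,\eta,x$ as in \eqref{two} and $b\in V$, equations \eqref{restr}, \eqref{TY} and (J2) give
\[
\{\xi\,b\,\eta\}\in T_\xi C_x\subset T_\xi Y_1 .
\]
The vectors $\eta\in Y_2$ span $V$, and the roles of $Y_1$ and $Y_2$ can be exchanged. Hence, for $\xi\in Y_k$,
\begin{equation}\label{key}
\{\xi\,V\,V\}\subset T_\xi Y_k,\qquad\text{that is,}\qquad
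L(\xi,v)=0\ \text{ for all } v\perp T_\xi Y_k .
\end{equation}
By \eqref{restr} and (J3), we also have
\begin{equation}\label{one}
\{\xi\,b\,\xi\}=2\la\xi,b\ra\xi\qquad(\xi\in Y_1,\ b\in V).
\end{equation}
Differentiate this along $u\in T_\xi Y_1$ and then put $b=\xi$. The result is $L(\xi,\xi)u=|\xi|^2u+\la u,\xi\ra\xi$. The self-adjoint operator $L(\xi,\xi)$ has image in $T_\xi Y_1$ by \eqref{key}, so it vanishes on the orthogonal complement. As $\xi\in T_\xi Y_1$, we conclude that
\begin{equation}\label{formula}
L(\xi,\xi)=|\xi|^2Q_\xi+\la\,\cdot\,,\xi\ra\xi\qquad(\xi\in Y_1),
\end{equation}
where $Q_\xi$ is the orthogonal projection onto $T_\xi Y_1$.

Every non-empty open subset of $Y_1$ spans $V$. By polarization, a sesquilinear map on $V\times V$ is therefore determined by its values at the pairs $(\xi,\xi)$ with $\xi$ in such a subset. Taking traces in \eqref{formula} thus gives positivity:
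\begin{equation}\label{trace}
\tr L(a,b)=(m+1)\la a,b\ra,\qquad m=\dim_\C Y_1 .
\end{equation}

Next, fix $c\in V$. The vector field $\xi\mapsto iL(c,c)\xi$ is tangent to $Y_1$ by \eqref{key}. So for small $t$ the unitary map $g=\exp itL(c,c)$ sends a neighbourhood of $\xi_1$ in $Y_1$ into $Y_1$. On that neighbourhood \eqref{formula} gives $L(g\xi,g\xi)=gL(\xi,\xi)g^{-1}$. By polarization $L(ga,gb)=gL(a,b)g^{-1}$ for all $a,b\in V$. Hence $iL(c,c)$ is a derivation, and $V$ is a PHJTS.

Suppose that $V=V'\oplus V''$ is an orthogonal sum of ideals, and let $\xi=\xi'+\xi''\in Y_1$. By \eqref{one}, $2|\xi'|^2\xi=\{\xi\,\xi'\,\xi\}\in V'$. So $Y_1\subset V'\cup V''$. Since $Y_1$ is connected, misses $0$ and spans $V$, one of the ideals is zero. Thus $V$ is simple. Let $D\subset V$ be its domain.

\medskip
\noindent\textsl{Step 4. The origin, and the identification of $M$.}
By \eqref{TB}, along a fibre of $B_k\to Y_k$ the point $x$ moves in directions of $\ker A_\xi$. These are orthogonal to $T_\xi Y_k$ by \eqref{TY}. So \eqref{key} shows that
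\[
\Phi_k(\xi):=L(\xi,x),\qquad(x,\xi)\in B_k,
\]
depends only on $\xi\in Y_k$. For $\xi,\eta,x$ as in \eqref{two},
\[
\Phi_1(\xi)\eta=\{\xi\,x\,\eta\}=\Phi_2(\eta)\xi .
\]
Letting $\eta$ run through a basis of $V$ contained in $Y_2$, we see that $\Phi_1$ is the restriction of a linear map $V\to\End(V)$. By \eqref{trace}, $\tr\Phi_1(\xi)=(m+1)\la\xi,x\ra$. Hence there is $o\in V$ such that
\begin{equation}\label{origin}
\la\xi,x-o\ra=0\qquad\text{on }B_1 .
\end{equation}
Differentiate this along $B_1$. As $\xi$ is normal to $M$, we get $x-o\perp T_\xi Y_1$, and then \eqref{key} gives
\begin{equation}\label{eqM}
L(\xi,x-o)=0 .
\end{equation}
This identity extends to $B$ by analyticity, to $\nu U$ by linearity, and to all of $\nu M$ by analyticity again.

Translate $M$ by $-o$. Then \eqref{eqM} says that $\nu_x\subset V_0(x)$ for all $x\in M$. By Lemma \ref{rec}, $\nu_x=V_0(x)$ and $M$ is open in some $R_j$. Here $j\ge1$, because $M$ is not a point. By \eqref{restr} and (J4), $\rank(D)-j$ is the rank of the normal PHJTS of Step 1, which is at least $2$. Since $R_j=\mathcal{C}S^j(D)_{sm}$, the first assertion is proved.

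\medskip
\noindent\textsl{The converse.}
Let $V$ be a simple PHJTS of rank $r$, and let $1\le j<r-1$. It suffices to treat $M=R_j$. By (J2) and (J4), each normal space $\nu_x=V_0(x)$ is closed under the product. Let $a,b,c,d$ be parallel normal fields along a curve. By \eqref{sym}, each term of the derivative of $\la\{a\,b\,c\},d\ra$ pairs a tangent vector with a product of three normal vectors, and so vanishes. Therefore $H$ is contained in the irreducible group $G=K(V_0(x))$.

The generators $\exp iL(a,a)$, $a\in V_0(x)$, of $G$ are restrictions of isometries of $V$ which preserve $M$ and, by \eqref{fix}, fix $x$. So $G$ normalizes $H$. Also $\alpha\ne0$ at $x$. Otherwise $\alpha$ would vanish on the whole orbit of the linear group $\Gamma$, and the constant tangent space of $M$ would be a proper non-zero $K(V)$-invariant subspace.

Lemma \ref{normal} now gives $H=K(V_0(x))$. Since $V_0(x)$ is simple of rank $r-j\ge2$, this group is irreducible and non-transitive. \qed

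\subsection{Proof of Theorem \ref{B}}

Let $M\subset\CP^n$ be full and let $\widetilde M\subset\C^{n+1}$ be its cone, which is also full. We first compare their restricted normal holonomy groups $H$ and $\widetilde H$ (cf.\ \cite[Remark 5]{CDO}).

The normal spaces of $\widetilde M$ are constant along its generating lines. They form a bundle $N$ over $M$, and $\nu M=\mathcal O(1)\otimes N$ as Hermitian bundles with connection. So $U(1)H=U(1)\widetilde H$, and one group is irreducible if and only if the other is. Suppose they are. By Schur's lemma the centres of their Lie algebras consist of scalars. By \eqref{ricci} the curvature of $N$ satisfies $R^\perp(iX,X)=2i\alpha_X\alpha_X^*$, and the factor $\mathcal O(1)$ adds a positive multiple of $i|X|^2\mathrm{Id}$. Since $\alpha\not\equiv0$, both Lie algebras contain an element of non-zero trace. Being reductive, both contain $i\,\mathrm{Id}$. Hence $H=\widetilde H$.

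A factor $Z$ does not affect the normal holonomy of $\widetilde M$, so the ``if'' part follows from Theorem \ref{A}.

For the ``only if'' part, let $V$ be the span of the normal spaces of $\widetilde M$. By analyticity every open part of $\widetilde M$ gives the same span. Then $Z=V^\perp$ is the intersection of the tangent spaces. So $\widetilde M$ is locally open in a product $M'\times Z$, where $M'\subset V$ is full and has the same normal spaces and normal holonomy. The factor $M'$ is irreducible. Indeed, in a product decomposition the irreducibility of $H$ would force one factor to have codimension zero, and the normal spaces would not span $V$.

Apply the proof of Theorem \ref{A} to one such $M'$. The position vector of a cone is tangent to it, so $o=0$ in \eqref{origin}. Thus \eqref{eqM} reads $L(\xi,x_V)=0$ for $\xi\in\nu_x$, where $x_V$ is the component of $x$ in $V$. By analyticity this holds on all of $\widetilde M$. Lemma \ref{rec}, applied to each local factor, shows that the rank of $x_V$ is constant and that $\widetilde M$ is open in $R_j\times Z$. \qed

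\begin{rem}\label{vertex}
The case $Z\ne0$ gives submanifolds which are not parts of characteristic varieties. For example, let $R_1\subset\C^9$ be the set of $3\times3$ matrices of rank one. The projectivization of $R_1\times\C$ is full in $\CP^9$, and its normal holonomy is irreducible and non-transitive. The normal spaces of its cone span only $\C^9$. On the other hand, the normal spaces of an open part of a characteristic cone span a non-zero subspace invariant under the isotropy group, hence the whole ambient space.
\end{rem}

\end{document}
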